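\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A Short Proof of Strong Embedding for Bounded Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharjee and Goldstein used Stein's method to couple a random walk to a Brownian motion at rate $\log n$ when the steps take finitely many values, none of them zero, and have vanishing third moment. We give a short, self-contained proof that requires only bounded steps. It also yields their Brownian bridge theorem for exchangeable variables. The argument uses a single one-dimensional coupling, which is obtained from a zero bias identity and an integration by parts.
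\end{abstract}

\section{Introduction}

Consider the random walk $S_k=\e_1+\cdots+\e_k$, with $S_0=0$, whose steps are independent copies of a variable $\e$ of mean zero and variance one. By Donsker's theorem the rescaled walk converges in law to a standard Brownian motion $(B_t)_{t\ge0}$. The embedding problem asks how small $\max_{k\le n}|S_k-B_k|$ can be made when the two processes are built on one probability space. Skorokhod embedding gives an error of order $n^{1/4}$, up to logarithms, under a fourth moment assumption \cite{Str}. The optimal order for steps with exponential tails was found by Koml\'os, Major and Tusn\'ady \cite{KMT}.

In the terminology of \cite{BG}, Strong Embedding (SE) holds for $\e$ if there are positive constants $C,K,\lambda$ such that, for each $n\ge1$, some coupling of the walk and the Brownian motion satisfies
\begin{equation}\label{SE}
P\Big(\max_{0\le k\le n}|S_k-B_k|\ge C\log n+x\Big)\le Ke^{-\lambda x}\quad\text{for all }x\ge0.
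\end{equation}

\begin{thm}[Koml\'os, Major and Tusn\'ady \cite{KMT}]\label{thm:KMT}
If $\E e^{\theta|\e|}<\infty$ for some $\theta>0$, then SE holds for $\e$.
\end{thm}

The original proof combines a dyadic construction with delicate asymptotics for conditional distributions of sums. Chatterjee \cite{Ch} found a softer proof for the simple random walk, based on Stein's method, and it was later extended as follows.

\begin{thm}[Bhattacharjee and Goldstein {\cite[Theorem 1.3]{BG}}]\label{thm:BG}
If $\e$ takes finitely many values, all nonzero, and $\E\e^3=0$, then SE holds for $\e$.
\end{thm}

Since then, Krishnapur \cite{Kr} has simplified the one-dimensional couplings in both approaches, for symmetric $\pm1$ steps. Ye and Austern \cite{YA} have treated all bounded steps by Stein's method, with computable constants but at rate $(\log n)^2$. Our purpose is to give a short proof of Theorem \ref{thm:BG}. Of its hypotheses, only boundedness turns out to be needed.

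\begin{thm}\label{thm:main}
SE holds for every bounded $\e$ of mean zero and variance one. Moreover, a single coupling satisfies \eqref{SE} for all $n$.
\end{thm}

What is new here is the proof. SE for bounded steps is contained in Theorem \ref{thm:KMT}, whose unbounded case we do not treat. We deduce Theorem \ref{thm:main} from the following result on bridges.

\begin{thm}\label{thm:exch}
There are universal constants $c,K_0>0$ with the following property. Let $\e_1,\dots,\e_n$ be exchangeable, with values in an interval of length $\ell>0$, and put
\[
S_k=\sum_{i=1}^k\e_i,\qquad W_k=S_k-\frac knS_n,\qquad \tau^2=\frac1n\sum_{i=1}^n\Big(\e_i-\frac{S_n}n\Big)^2.
\]
Let $\nu>0$, and let $\eta\ge\nu$ be a constant or a symmetric Borel function of $\e_1,\dots,\e_n$. Then these variables can be coupled with a standard Brownian bridge $(B^\circ_t)_{0\le t\le1}$ so that
\[
\E\exp\Big(\lambda\max_{0\le k\le n}|W_k-\sqrt n\,\eta B^\circ_{k/n}|\Big)\le n^6\,\E\exp\Big(\frac{K_0\lambda^2n(\tau^2-\eta^2)^2}{\nu^2}\Big)
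\]
for all $0\le\lambda\le c\min(1/\ell,\nu/\ell^2)$.
\end{thm}

This contains the exchangeable theorem \cite[Theorem 1.4]{BG}. Indeed, if $|\e_i|\le b$ and $\gamma^2=n^{-1}\sum_i\e_i^2$, then $\tau^2=\gamma^2-(S_n/n)^2$, so
\begin{equation}\label{tau}
n(\tau^2-\eta^2)^2\le 2n(\gamma^2-\eta^2)^2+2b^2S_n^2/n.
\end{equation}
The first assertion of that theorem is the case of constant $\eta$. The second is the case $\eta=\gamma$, with $\nu$ the least possible value of $|\e_i|$. The third follows from the second by \eqref{hoeff} below and Markov's inequality.

We keep the outline of \cite{Ch} and \cite{BG}, which is to couple the midpoint of a bridge and apply induction to the two halves. Bisection goes back to \cite{KMT}, and the induction on exponential moments is Chatterjee's. Conditioning on the multiset of steps, and charging for the mismatch of variances, are ideas of \cite{BG}. The savings come from four changes.

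\begin{enumerate}
\item Both \cite{Ch} and \cite{BG} rest on Chatterjee's coupling theorem \cite[Theorem 1.2]{Ch}, which is proved with the Schauder--Tychonoff fixed point theorem and several passages to the limit. Lemma \ref{lem:quantile} obtains a more flexible bound for the explicit quantile coupling by one integration by parts.

\item In \cite{BG} a sum is smoothed by adding zero biased noise adapted to the summands, and its Stein coefficient is then computed and estimated term by term. For bridges this takes one noise variable for each difference of two possible steps, so the support must be finite. We instead replace the whole sum by its zero bias transform and add Laplace noise. The estimate then takes one line, \eqref{h}, and is insensitive to the support.

\item The induction is carried out for centered steps, so it tracks only one quantity, the empirical variance.

\item We never couple the endpoint $S_n$ separately, since the first $n$ steps of a bridge of length $n^2$ already stay within $O(1)$ of the walk. The endpoint coupling is where \cite{BG} uses $\E\e^3=0$, and attaching the bridge to it is where the value zero is excluded.
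\end{enumerate}

Apart from textbook facts, the only result we use without proof is Hoeffding's inequality. Section \ref{sec:one} constructs the one-dimensional coupling. Section \ref{sec:ind} carries out the induction and proves Theorem \ref{thm:exch}, and Section \ref{sec:main} proves Theorem \ref{thm:main}.

\section{Coupling one variable to a Gaussian}\label{sec:one}

Let $W$ be bounded, with mean zero and variance $\sigma^2$. Following Goldstein and Reinert \cite{GR}, we say that $W^*$ has the $W$-zero bias distribution if
\begin{equation}\label{zb}
\E[Wf(W)]=\sigma^2\,\E f'(W^*)
\end{equation}
for every $f$ with a bounded continuous derivative. When $\sigma=0$ we take $W^*=0$. This section proves the following two results.

\begin{thm}\label{thm:zb}
Suppose that $W$ and $W^*$ can be coupled with $|W-W^*|\le1$. Then for every $s>0$ there is a coupling of $W$ and $Z\sim\mathcal N(0,s^2)$ such that, for all $0\le\theta\le1/8$,
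\[
\E e^{\theta|W-Z|}\le4\,\E e^{8\theta^2R^2},\qquad\text{where}\quad R=\frac{|\sigma^2-s^2|+2|W|}{s}.
\]
\end{thm}

\begin{thm}\label{thm:srs}
Let $x_1,\dots,x_n$ lie in an interval of length one and sum to zero. Let $A$ be a uniform random subset of $\{1,\dots,n\}$ of size $k$, where $1\le k<n$. Then $W=\sum_{i\in A}x_i$ satisfies the hypothesis of Theorem \ref{thm:zb}, and
\[
\sigma^2=\frac{k(n-k)}{n(n-1)}\sum_{i=1}^nx_i^2.
\]
\end{thm}

Theorem \ref{thm:srs} is a version of the zero bias construction for simple random sampling in \cite{GR,Go}, and its proof is included for completeness. Bounded zero bias couplings were used for moderate deviations in \cite{CFS}. Related transport bounds in terms of Stein coefficients, proved by Ornstein--Uhlenbeck interpolation, appear in \cite{LNP,LA}.

We begin with the lemma that replaces Chatterjee's coupling theorem. When $V=W$, the variable $h(V)$ below is the usual Stein coefficient and the conclusion is essentially his. The quantity $(\sqrt h-s)^2$ also drives his proof. We will need the freedom to take $V\ne W$.

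\begin{lem}\label{lem:quantile}
Let $W$ be integrable with mean zero, and let $V$, defined on the same space, have a positive continuous density $p$ on $\mathbb R$ and distribution function $F$. Assume that
\[
h(x):=\frac{\E[W\one(V>x)]}{p(x)}\ge0\quad\text{for all }x.
\]
For $s>0$ let $\psi=s\,\Phi^{-1}\circ F$, with $\Phi$ the standard normal distribution function. Then $Z=\psi(V)$ is $\mathcal N(0,s^2)$, and for all $\theta>0$,
\[
\E e^{\theta|V-Z|}\le2\,\E e^{a},\qquad\text{where}\quad a=\theta|V-W|+\frac{\theta^2(h(V)-s^2)^2}{s^2}.
\]
\end{lem}

\begin{proof}
The law of $Z$ is clear, and we may assume $\E e^a<\infty$. If $\varphi$ is the $\mathcal N(0,s^2)$ density, then $\psi'=p/\varphi(\psi)>0$ and $\E[Z\one(V>x)]=s^2\varphi(\psi(x))$. Hence
\[
H(x):=\E[(W-Z)\one(V>x)]=\Big(h(x)-\frac{s^2}{\psi'(x)}\Big)p(x).
\]
Since $h\ge0$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
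(1-\psi')H=\Big(h+s^2-h\psi'-\frac{s^2}{\psi'}\Big)p\le(\sqrt h-s)^2p\le\frac{(h-s^2)^2}{s^2}\,p.
\end{equation}

Fix $r>0$, and put $g(y)=\operatorname{sgn}(y)(e^{\min(\theta|y|,r)}-1)$ and $u=\min(\theta|V-Z|,r)$. The function $g$ is bounded and Lipschitz. Setting $g'=0$ at its two corners, we have $|g(V-Z)|\le e^u$ and $0\le g'(V-Z)\le\theta e^u$. The function $H$ is absolutely continuous, vanishes at $\pm\infty$, and has derivative $-\E[W-Z\mid V=x]\,p(x)$. Integration by parts and \eqref{amgm} therefore yield
\begin{align*}
\E[(W-Z)g(V-Z)]&=\lim_{t\to\infty}\int_{-t}^tg'(x-\psi(x))\,(1-\psi'(x))H(x)\,dx\\
&\le\theta\,\E\Big[e^u\,\frac{(h(V)-s^2)^2}{s^2}\Big].
\end{align*}
Adding $\E[(V-W)g(V-Z)]\le\E[|V-W|e^u]$ and multiplying by $\theta$, we get
\[
\E[u(e^u-1)]\le\theta\,\E[(V-Z)g(V-Z)]\le\E[ae^u]\le\E[e^a+(u-1)e^u].
\]
The last step is the tangent line inequality $e^a\ge e^u(1+a-u)$. Thus $\E[e^u-u]\le\E e^a$. As $u\le e^u/2$, it follows that $\E e^u\le2\,\E e^a$. Now let $r\to\infty$.
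\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zb}]
The hypothesis implies that the quantile functions of $W$ and $W^*$ differ by at most one. We may therefore take $W$ and $W^*$ to be nondecreasing functions of one uniform variable, still with $|W-W^*|\le1$. Let $L$ be independent of them, with density $q(y)=e^{-|y|}/2$ and tail $G(y)=P(L>y)$. Set
\[
V=W^*+L.
\]
Its density $p(x)=\E q(x-W^*)$ is positive and continuous. Also
\[
h(x)p(x)=\E[W\,G(x-W^*)]\ge0,
\]
since this is the covariance of two nondecreasing functions of the same variable. So Lemma \ref{lem:quantile} applies, and we take $Z=\psi(V)$.

Identity \eqref{zb} with $f(w)=G(x-w)$ reads $\sigma^2p(x)=\E[W\,G(x-W)]$. Because $q(y+t)\le e^{|t|}q(y)$, we have $|G(x-W^*)-G(x-W)|\le(e-1)\,q(x-W^*)$. Subtracting the two formulas gives
\begin{equation}\label{h}
|h(x)-\sigma^2|\le\frac{2\,\E[|W|\,q(x-W^*)]}{p(x)}=2\,\E\big[|W|\;\big|\;V=x\big].
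\end{equation}
Consequently $|h(V)-s^2|/s\le\E[R\mid V]$. Using $e^{x+y}\le(e^{2x}+e^{2y})/2$ twice, the lemma at $2\theta$, and conditional Jensen's inequality, we obtain
\begin{align*}
\E e^{\theta|W-Z|}&\le\tfrac12\E e^{2\theta|V-W|}+\E\exp\big(2\theta|V-W|+4\theta^2\,\E[R\mid V]^2\big)\\
&\le\E e^{4\theta|V-W|}+\tfrac12\E e^{8\theta^2R^2}.
\end{align*}
For $\theta\le1/8$ the first term is at most $\E e^{(1+|L|)/2}=2\sqrt e<7/2$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:srs}]
We may assume that the $x_i$ are not all zero. Since they sum to zero,
\[
W=\frac1n\sum_{i\ne j}(x_i-x_j)\one(i\in A,\ j\notin A)\qquad\text{and}\qquad\sum_{i<j}(x_i-x_j)^2=n\sum_ix_i^2.
\]
The event $\{i\in A,\ j\notin A\}$ has probability $\kappa=k(n-k)/(n(n-1))$. Given this event, $W$ is distributed as $T_{ij}+x_i$, where $T_{ij}=T_{ji}$ is the sum of the $x_l$ over a uniform $(k-1)$-subset of the indices other than $i,j$. Grouping the terms $(i,j)$ and $(j,i)$ gives
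\begin{align*}
\E[Wf(W)]&=\frac\kappa n\sum_{i<j}(x_i-x_j)\,\E[f(T_{ij}+x_i)-f(T_{ij}+x_j)]\\
&=\frac\kappa n\sum_{i<j}(x_i-x_j)^2\,\E f'(T_{ij}+U_{ij}),
\end{align*}
where $U_{ij}$ is an independent uniform point between $x_i$ and $x_j$. The choice $f(w)=w$ gives the formula for $\sigma^2$. Thus \eqref{zb} holds for $W^*=T_{ij}+U_{ij}$, when the pair $i<j$ is chosen independently with probability proportional to $(x_i-x_j)^2$.

To couple $T_{ij}$ with $W$, start from $A\setminus\{i,j\}$. If its size is not $k-1$, correct it by adding or deleting one uniformly chosen index $l\notin\{i,j\}$. By symmetry the resulting set is uniform. According as $A$ contains only $i$, only $j$, neither, or both, the difference $W^*-W$ equals
\[
U_{ij}-x_i,\qquad U_{ij}-x_j,\qquad U_{ij}-x_l,\qquad\text{or}\qquad x_l-(x_i+x_j-U_{ij}).
\]
Each is a difference of two points of the given interval, so $|W^*-W|\le1$.
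\end{proof}

\section{The induction}\label{sec:ind}

We first record Hoeffding's inequality \cite[Theorems 2 and 4]{Ho}. Let $T$ be a sum of $m$ variables with values in an interval of length $\ell$, either independent or drawn without replacement from a finite population. Then $P(|T-\E T|\ge t)\le2\exp(-2t^2/(m\ell^2))$ for all $t\ge0$. Integrating this bound gives
\begin{equation}\label{hoeff}
\E\exp\Big(\frac{(T-\E T)^2}{2m\ell^2}\Big)\le\frac53.
\end{equation}
That the version without replacement shortens Chatterjee's argument was observed in \cite{Kr}.

By a \emph{Gaussian bridge of length $n$} we mean a centered Gaussian vector $(Z_0,\dots,Z_n)$ with $\operatorname{Cov}(Z_i,Z_j)=i(n-j)/n$ for $i\le j$. The next result is Theorem \ref{thm:exch} for a fixed multiset of steps.

\begin{thm}\label{thm:ind}
There are universal constants $c,K_0>0$ with the following property. Let $x_1,\dots,x_n$ lie in an interval of length one and have average $\bar x$. For $\eta>0$ and a uniform random permutation $\pi$, put
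\[
W_i=\sum_{l=1}^i(x_{\pi(l)}-\bar x)\qquad\text{and}\qquad D=\frac1{\sqrt n}\Big|\sum_{l=1}^n(x_l-\bar x)^2-n\eta^2\Big|.
\]
Then $\pi$ can be coupled with a Gaussian bridge $(Z_i)$ of length $n$ so that $M=\max_{i\le n}|W_i-\eta Z_i|$ satisfies
\[
\E e^{\lambda M}\le n^6\exp\big(K_0\lambda^2D^2/\eta^2\big)\quad\text{for all }0\le\lambda\le c\min(1,\eta).
\]
\end{thm}

\begin{proof}
Take $K_0=2304$, and choose $c\le1/16$ with $54K_0c^2\le1/12$. Write $\beta=K_0\lambda^2/\eta^2$, so that $54\beta\le1/12$. We fix $\eta$ and use induction on $n$. The coupling will not depend on $\lambda$. For $n=1$ we have $M=0$.

Let $n\ge2$. By translation we may assume $\bar x=0$, and then $|x_i|\le1$. Put $n_1=k=\lfloor n/2\rfloor$ and $n_2=n-k$, both of which lie in $[n/3,2n/3]$. For a uniform $k$-subset $A$ of $\{1,\dots,n\}$, define
\[
v=\sum_{i=1}^nx_i^2,\qquad W=\sum_{i\in A}x_i,\qquad Q=\sum_{i\in A}x_i^2-\frac knv,\qquad Y=\frac{1+|W|+|Q|}{\sqrt n}.
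\]
Both $W$ and $Q$ are centered sample sums, and $Y^2\le3(1+W^2+Q^2)/n$. So \eqref{hoeff} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Y}
\E e^{54\beta Y^2}\le\E e^{Y^2/12}\le\tfrac53e^{1/8}\le2.
\end{equation}

\medskip\noindent 1. \emph{The midpoint.}
Use Theorems \ref{thm:zb} and \ref{thm:srs}, with $s^2=\eta^2k(n-k)/n$, to couple $W$ with $\eta Z$, where $Z\sim\mathcal N(0,k(n-k)/n)$. Then sample $A$ from its conditional law given $W$. We have $s^2\ge2n\eta^2/9$ and, as $v\le n$,
\[
|\sigma^2-s^2|=\frac{k(n-k)}{n^2}\Big|v-n\eta^2+\frac v{n-1}\Big|\le\frac{\sqrt n\,D+2}4.
\]
Hence $sR\le2\sqrt n\,(D+Y)$, and so $R^2\le36(D^2+Y^2)/\eta^2$. Taking $\theta=2\lambda\le1/8$ and using \eqref{Y}, we find
\begin{equation}\label{mid}
\E e^{2\lambda|W-\eta Z|}\le4\,\E e^{\beta(D^2+Y^2)/2}\le8e^{\beta D^2/2}.
\end{equation}

\medskip\noindent 2. \emph{The two halves.}
Given $(A,Z)$, apply the induction hypothesis independently to the lists $(x_i)_{i\in A}$ and $(x_i)_{i\notin A}$. For $j=1,2$, let $W^j$, $Z^j$, $M_j$ and $D_j$ be the corresponding centered walk, Gaussian bridge, maximal error and value of $D$. Concatenating the two random orderings produces a uniform permutation $\pi$, for which
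\[
W_i=W^1_i+\frac i{n_1}W\quad(0\le i\le n_1),\qquad W_{k+i}=W^2_i+\Big(1-\frac i{n_2}\Big)W\quad(0\le i\le n_2).
\]
Define $(Z_i)$ from $Z^1,Z^2,Z$ by the same formulas. The conditional law of $(Z^1,Z^2)$ does not depend on $(A,Z)$, so $Z^1,Z^2,Z$ are independent. Thus $(Z_i)$ is a Gaussian bridge of length $n$, by the usual decomposition of a Brownian bridge at time $k$. Subtracting the two sets of formulas gives
\begin{equation}\label{M}
M\le|W-\eta Z|+\max(M_1,M_2).
\end{equation}

The $j$th list has sum $\pm W$ and sum of squares $n_jv/n\pm Q$. Since $|W|\le n_j$,
\[
D_j=\frac1{\sqrt{n_j}}\Big|\frac{n_j}n(v-n\eta^2)\pm Q-\frac{W^2}{n_j}\Big|\le\sqrt{\frac{n_j}n}\,D+\frac{|Q|+|W|}{\sqrt{n_j}}\le\sqrt{\frac23}\,D+\sqrt3\,Y.
\]
The inequality $(y+z)^2\le\frac98y^2+9z^2$ now shows that
\begin{equation}\label{D}
D_j^2\le\tfrac34D^2+27Y^2.
\end{equation}

\medskip\noindent 3. \emph{Closing the induction.}
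By construction, $\E[e^{\lambda M_j}\mid A,Z]\le n_j^6e^{\beta D_j^2}$. We use \eqref{M} and \eqref{D}, and then the Cauchy--Schwarz inequality with \eqref{Y} and \eqref{mid}:
\begin{align*}
\E e^{\lambda M}&\le\sum_{j=1}^2n_j^6\,\E\big[e^{\lambda|W-\eta Z|}e^{\beta D_j^2}\big]\le2\Big(\frac{2n}3\Big)^6e^{3\beta D^2/4}\,\E\big[e^{\lambda|W-\eta Z|}e^{27\beta Y^2}\big]\\
&\le2\Big(\frac{2n}3\Big)^6e^{3\beta D^2/4}\big(8e^{\beta D^2/2}\cdot2\big)^{1/2}=8\Big(\frac23\Big)^6n^6e^{\beta D^2}.
\end{align*}
Since $8(2/3)^6<1$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exch}]
Dividing $\e_i,\eta,\nu$ by $\ell$ and multiplying $\lambda$ by $\ell$ reduces the claim to $\ell=1$. Given their order statistics $x_1\le\dots\le x_n$, the $\e_i$ are a uniform random arrangement of these values, $\eta$ is a constant, and $D^2=n(\tau^2-\eta^2)^2$. Apply Theorem \ref{thm:ind} conditionally and take expectations. This is legitimate because the coupling is built from finitely many explicit mixtures, convolutions and quantile transforms, so its law is a Borel function of $(x_1,\dots,x_n,\eta)$.

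The vector $(Z_i)$ is a Gaussian bridge conditionally, and hence unconditionally. Interpolating with independent Brownian bridges between integer times gives a standard Brownian bridge $B^\circ$ with $Z_i=\sqrt n\,B^\circ_{i/n}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We treat a finite horizon first.

\begin{lem}\label{lem:finite}
Let $\e$ be bounded, with mean zero and variance one. There is $\lambda>0$ such that, for every $n\ge2$, the walk can be coupled with a Brownian motion on $[0,n]$ so that
\[
\E\exp\Big(\lambda\max_{0\le k\le n}|S_k-B_k|\Big)\le n^5.
\]
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:exch} to $N=n^2$ independent copies of $\e$, with $\eta=\nu=1$, and let $M=\max_{k\le N}|W_k-\sqrt N B^\circ_{k/N}|$. If $\xi$ is an independent standard normal variable, then
\[
B_t=\sqrt N\,B^\circ_{t/N}+\frac t{\sqrt N}\,\xi
\]
is a Brownian motion on $[0,N]$. Since $S_k=W_k+kS_N/N$ and $n=\sqrt N$,
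\[
\max_{k\le n}|S_k-B_k|\le M+\frac{|S_N|}{\sqrt N}+|\xi|.
\]
Both $S_N$ and $N(\gamma^2-1)=\sum_{i\le N}(\e_i^2-1)$ are sums of bounded, centered, independent variables. By \eqref{tau}, \eqref{hoeff} and the Cauchy--Schwarz inequality, we can therefore choose $\lambda>0$, independent of $N$, so small that Theorem \ref{thm:exch} gives $\E e^{3\lambda M}\le2N^6$. Decreasing $\lambda$ if necessary, we also have $\E e^{3\lambda|S_N|/\sqrt N}\le2$ for all $N$, by \eqref{hoeff}, and $\E e^{3\lambda|\xi|}\le2$. H\"older's inequality bounds the expectation in the lemma by $(8N^6)^{1/3}=2n^4\le n^5$.
\end{proof}

Markov's inequality already gives SE, and with it Theorem \ref{thm:BG}. To obtain one coupling for all $n$ we use blocks of doubly exponential length, as in \cite{Ch}. Concatenate independent couplings from Lemma \ref{lem:finite} of lengths $n_j=2^{2^j}$, $j\ge0$. This produces an infinite walk and a Brownian motion on $[0,\infty)$.

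Given $n\ge2$, let $J$ be the least index with $n_J\ge n$, so that $n_J\le n^2$. The error up to time $n$ is at most the sum of the maximal errors of blocks $0,\dots,J$. These are independent, so
\[
\E\exp\Big(\lambda\max_{0\le k\le n}|S_k-B_k|\Big)\le\prod_{j=0}^Jn_j^5\le n_J^{10}\le n^{20}.
\]
For $n=1$ the left side is at most $n_0^5=32$. By Markov's inequality, \eqref{SE} holds for every $n\ge1$ with $C=20/\lambda$ and $K=32$. \qed

\end{document}
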